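\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ta}{\tau}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
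\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Radius of comparison and compact groups]{The radius of comparison and the fixed point algebra of a compact group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an action of a compact group $G$ on a residually stably finite unital C*-algebra $A$. Suppose that $A^{\alpha}$ is simple and infinite-dimensional, and that its quasitraces are traces. We prove that $\operatorname{rc}(A) \leq \operatorname{rc}(A^{\alpha})$. No Rokhlin property or outerness is assumed, and $A$ need not be simple or nuclear. For actions of second countable compact groups on exact stably finite simple unital C*-algebras with a weak tracial Rokhlin property with comparison, we deduce that $\operatorname{rc}(A^{\alpha}) = \operatorname{rc}(A)$. Thus, for exact algebras, an inequality proved for finite groups by Asadi-Vasfi, Golestani, and Phillips is an equality, and the equality persists for compact groups.
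\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove a lower bound for the radius of comparison of a fixed point algebra. Let $G$ be any compact group, and let $\af$ be any action of $G$ on a residually stably finite unital C*-algebra $A$. If $A^{\af}$ is simple and infinite-dimensional, and all its quasitraces are traces, then
\begin{equation}\label{E_Main}
\rc(A) \leq \rc(A^{\af}).
\end{equation}
See Theorem~\ref{T_Main}. The condition on quasitraces is automatic if $A^{\af}$ is exact~\cite{Ha}. In particular, strict comparison passes from $A^{\af}$ to $A$.

Asadi-Vasfi, Golestani, and Phillips proved the opposite inequality when $G$ is finite, $A$ is simple, and $\af$ has the weak tracial Rokhlin property (Theorems 4.1 and~4.5 of~\cite{AGP}). In Question~7.1 of~\cite{AGP} they asked whether equality holds. They also asked whether (\ref{E_Main}) holds for finite group actions with no Rokhlin property. For exact simple $A$ we obtain
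\[
\rc(A^{\af}) = \rc(A)
\]
for actions of all second countable compact groups with a weak tracial Rokhlin property with comparison (Theorem~\ref{T_Eq}). For finite groups this includes the actions considered in~\cite{AGP}, and gives $\rc(C^*(G,A,\af)) = \rc(A)/\card(G)$.

Behind (\ref{E_Main}) lies a statement about Cuntz classes. If $\rc(A^{\af})$ is finite, then every positive element over $A$ whose rank is everywhere greater than $\rho$ dominates an \emph{invariant} element whose rank is greater than $\rho$ at every trace on $A^{\af}$ (Theorem~\ref{T_Dom}). This includes the traces which do not extend to~$A$.

The inequality (\ref{E_Main}) can be strict, by Example~6.22 of~\cite{AGP}. Infinite-dimensionality cannot be omitted: for a torus $G$ of large dimension acting on $A = C(G)$ by translation, $\rc(A^{\af}) = 0$ while $\rc(A) > 0$ by~\cite{EN}. We have not been able to remove the hypothesis on quasitraces, which is not needed for the upper bound in~\cite{AGP}.

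Earlier work on Rokhlin actions goes in the direction opposite to~(\ref{E_Main}). Gardella~\cite{Ga} showed that strict comparison passes to fixed point algebras of Rokhlin actions of compact groups. Mohammadkarimi and Phillips~\cite{MP} proved $\rc(A^{\af}) \leq \rc(A)$ for compact group actions with the tracial Rokhlin property with comparison. Fang and Tian~\cite{FT} studied a weak version of that property, and Asadi-Vasfi and Elliott~\cite{AE} treated finite groups acting on nonunital algebras. The recent paper~\cite{AP} still has only the upper bound under the weak tracial Rokhlin property. Lower bounds for crossed products by finite groups are known under approximate innerness hypotheses~\cite{As, AP}. For the translation action on $C(G, B)$, the case $\rc(B) = 0$ of (\ref{E_Main}) is closely related to the work of Seth and Vilalta~\cite{SV} on pureness of $C(X, B)$.

The main difficulty for infinite $G$ is that $B = A^{\af}$ generally has infinite index in~$A$. A positive element $y \in A$ of small trace is controlled by its average over $G$ only if its trace is small compared with the modulus of continuity of $g \mapsto \af_g(y)$. We must therefore make errors arbitrarily small while keeping this modulus fixed. We do so by fixing one element $X$ over~$A$ and varying only a factor $W$ over~$B$. The element $W$ is a sum of many small multiples of symmetries, chosen to imitate freely independent increments. A resolvent estimate then shows that $XW$ is bounded below on a large submodule.

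Several ideas are borrowed. The estimate we imitate is the lower bound of Haagerup and Thorbj{\o}rnsen~\cite{HT} for random matrices with operator coefficients. The moving resolvent is suggested by the barrier method of Batson, Spielman, and Srivastava~\cite{BSS}. The construction of the symmetries is a version, uniform over all traces, of Popa's local quantization and incremental patching~\cite{Po1, Po2}. We use Thiel's approximation of ranks~\cite{Th} and an argument of Izumi~\cite{Iz}. Projections in uniform tracial sequence algebras are also central in~\cite{OA, Va}, although no results from those papers are needed.

Section~\ref{S_Pre} contains preliminaries, including a reduction of comparison to the domination of one fixed element. In Section~\ref{S_Tr} we show that finite radius of comparison gives exact comparison of suitable projections modulo the trace kernel. The symmetries are constructed in Section~\ref{S_Pav}, and (\ref{E_Main}) is proved in Section~\ref{S_Main}. Section~\ref{S_Eq} treats equality, and Section~\ref{S_Q} contains two questions.

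\section{Preliminaries}\label{S_Pre}

\subsection{Cuntz subequivalence}

We use the notation of~\cite{AGP}. Thus $\QT(A)$ is the set of normalized $2$-quasitraces, $\T(A)$ is the set of tracial states, and $d_{\ta}(a) = \lim_n \ta(a^{1/n})$. Quasitraces are extended to matrices without normalization. We write $\her(b)$ for the hereditary subalgebra generated by $b$, and $\Tr$ for the sum of the diagonal entries of a matrix. A stably finite unital C*-algebra $A$ has \emph{$r$-comparison} if $a \precsim b$ whenever $a, b \in M_{\infty}(A)_{+}$ satisfy $d_{\ta}(a) + r < d_{\ta}(b)$ for all $\ta \in \QT(A)$. The infimum of such $r$ is $\rc(A)$; see~\cite{To}. We call $A$ \emph{residually stably finite} if all its quotients are stably finite. In that case every nonzero quotient has a normalized quasitrace~\cite{BH}.

We use three standard facts. First, if $a \precsim b$ and $\ep > 0$, there is $x$ with $x^*x = (a - \ep)_{+}$ and $xx^* \in \her(b)$; see Proposition~2.4 of~\cite{Ro}. Second, if $0 \leq a, g \leq 1$ and $\ep_1, \ep_2 \geq 0$, then Lemma~2.6 of~\cite{AGP} gives
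\begin{equation}\label{E_Cut}
(a - \ep_1 - \ep_2)_{+} \precsim \bigl((1-g)a(1-g) - \ep_1\bigr)_{+} \oplus (g - \ep_2/2)_{+}.
\end{equation}
Third, let $B$ be simple, unital, stably finite, and infinite-dimensional. For every nonzero $c \in M_{\infty}(B)_{+}$ and $\ep > 0$ there is a nonzero $t \in B_{+}$ with $t \precsim c$ and $d_{\ta}(t) < \ep$ for all $\ta \in \QT(B)$; see Corollary~2.5 and Lemma~2.6 of~\cite{Ph}. By simplicity, $\inf_{\ta} d_{\ta}(t) > 0$.

The next lemma is a form of the almost algebraic order property from~\cite{RW}.

\begin{lem}\label{L_Compl}
Let $A$ be unital, let $s, b \in M_n(A)_{+}$ satisfy $s \precsim b$, and let $\ep > 0$. There is $c \in \her(b)_{+}$ such that $(s - \ep)_{+} \oplus c \precsim b$ and $d_{\ta}(c) \geq d_{\ta}(b) - d_{\ta}(s)$ for all $\ta \in \QT(A)$.
\end{lem}

\begin{proof}
Choose $x$ with $x^*x = (s - \ep/2)_{+}$ and $xx^* \in \her(b)$. Set $g = \min(1, 2xx^*/\ep)$ and $c = (1-g)b(1-g)$. Then $c \in \her(b)$ is orthogonal to $(xx^* - \ep/2)_{+}$, which is Cuntz equivalent to $(s - \ep)_{+}$. Also $b \precsim c \oplus g \precsim c \oplus s$ by~(\ref{E_Cut}).
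\end{proof}

\subsection{A criterion for comparison}

\begin{prp}\label{P_Crit}
Let $A$ be stably finite and unital, let $t \in A_{+}$ be full, and let $\rho \geq 0$. Suppose that $t \precsim c$ whenever $c \in M_{\infty}(A)_{+}$ satisfies $d_{\ta}(c) > \rho$ for all $\ta \in \QT(A)$. Then $\rc(A) \leq \rho$.
\end{prp}

\begin{proof}
Let $a, b \in M_n(A)_{+}$ satisfy $d_{\ta}(a) + \rho < d_{\ta}(b)$ for all $\ta$. Choose $y_1, \ldots, y_m \in M_{1,n}(A)$ with $\sum_i y_i^* t y_i = 1$, and set $a_j = \sum_{i \leq j} a^{1/2} y_i^* t y_i a^{1/2}$. Then $0 = a_0 \leq a_j \leq a_m = a$.

Suppose $a_{j-1} \precsim b$. For each $\ep > 0$, Lemma~\ref{L_Compl} provides $c$ with $(a_{j-1} - \ep)_{+} \oplus c \precsim b$ and $d_{\ta}(c) > \rho$ for all $\ta$. Hence $(a_{j-1} - \ep)_{+} \oplus t \precsim b$. Since $\ep$ is arbitrary, $a_j \precsim a_{j-1} \oplus t \precsim b$. By induction, $a \precsim b$.
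\end{proof}

\begin{lem}\label{L_X}
Let $A$ be residually stably finite and unital, let $\rho > 0$, and let $c \in M_n(A)_{+}$ satisfy $d_{\ta}(c) > \rho$ for all $\ta \in \QT(A)$. Then there are $\rho' > \rho$ and a contraction $X \in M_{n,m}(A)$, for some $m$, such that $XX^* \in \her(c)$ and $\Tr(X^*X) = \rho' \cdot 1$.
\end{lem}

\begin{proof}
The element $c$ is full, since every nonzero quotient of $A$ has a quasitrace. By lower semicontinuity there is a rational number $p/q$ with $\rho < p/q < d_{\ta}(c)$ for all $\ta$. Every functional on the Cuntz semigroup is then at least as large on $q \langle c \rangle$ as on $p \langle 1 \rangle$. Indeed, those which are finite on $\langle 1 \rangle$ are multiples of the $d_{\ta}$ (see~\cite{ERS}), and the others are infinite on $\langle c \rangle$.

Proposition~2.2.6 of~\cite{Rb} says that if all functionals are at least as large on $\eta$ as on $\xi$, and $\xi' \ll \xi$, then $k \xi' \leq l \eta$ for suitable positive integers with $k/l > 1 - \ep$, where $\ep > 0$ is arbitrary. So there are $k$ and $l$ with $k/l > \rho$ and $k \langle 1 \rangle \leq l \langle c \rangle$. Choose $V_1, \ldots, V_l \in M_{n,k}(A)$ with $\sum_i V_i^* V_i = 1_k$ and $V_i V_i^* \in \her(c)$. Take $\rho' = k/l$ and let $X$ be the row $l^{-1/2}(V_1, \ldots, V_l)$.
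\end{proof}

\subsection{Approximately constant ranks}

We need a special case of Thiel's rank approximation theorem, and reproduce his argument from Section~2 of~\cite{Th}.

\begin{lem}[\cite{Th}]\label{L_Thiel}
Let $B$ be simple, unital, stably finite, and infinite-dimensional, and let $\ld, \ep > 0$. There is $e \in M_{\infty}(B)_{+}$ with $\ld - \ep < d_{\ta}(e) \leq \ld$ for all $\ta \in \T(B)$.
\end{lem}

\begin{proof}
Choose a nonzero $t \in B_{+}$ with $d_{\ta}(t) < \ep$ for all $\ta$, and write $1 = \sum_i y_i^* t y_i$. Then $c = \ld \sum_i t^{1/2} y_i y_i^* t^{1/2}$ satisfies $\ta(c) = \ld$ and $d_{\ta}(c) < \ep$. The finite direct sum $e = \bigoplus_{j \geq 1} (c - j)_{+}$ satisfies $d_{\ta}(e) \leq \ta(c) \leq d_{\ta}(e) + d_{\ta}(c)$.
\end{proof}

\section{Comparison modulo the trace kernel}\label{S_Tr}

Call a C*-algebra $B$ \emph{admissible} if it is simple, unital, stably finite, and infinite-dimensional, $\QT(B) = \T(B)$, and $\rc(B) < \infty$. Matrix algebras over admissible algebras are admissible. Throughout this section $B$ is admissible. We show that the gap $\rc(B)$ can be traded for an error of arbitrarily small trace.

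\begin{lem}\label{L_Test}
Let $K$ be a positive integer and let $\dt > 0$. There are $\kp > 0$ and a finite family $\cV$ of $K$-tuples of contractions in $B$ with the following property. Suppose that for each $v = (v_1, \ldots, v_K) \in \cV$ we are given $x_1, \ldots, x_K \in B$, depending on $v$, with $\sum_l x_l^* x_l = 1$. Set $w_v = \sum_l x_l v_l^*$. Then for all positive contractions $a \in B$ and all $\ta \in \T(B)$,
\[
\sum_{v \in \cV} \ta(w_v^* w_v a) \geq \kp (\ta(a) - \dt).
\]
\end{lem}

\begin{proof}
Choose an integer $M$ with $2K^2 M^{-1/2} \leq \dt/2$, and set $\kp = 1/M$.

For $\ta \in \T(B)$, the algebra $\pi_{\ta}(B)''$ is of type II$_1$, so contains a unital copy of $M_M$. By Kaplansky's theorem it is a quotient of the C*-algebra of bounded $\| \cdot \|_{2,\ta}$-Cauchy sequences in $B$. The cone over $M_M$ is projective~\cite{Lo}. Hence there are contractions $u_1, \ldots, u_M, h \in B$ such that $u_i^* u_j = \dt_{ij} h$ and such that the positive contraction $p = \sum_i u_i u_i^*$ satisfies $\ta(p) > 1 - \dt/2$. The last condition is open in $\ta$, so finitely many such systems suffice for all of $\T(B)$. For each of them and each choice of signs $\omega = (\omega_{li}) \in \{\pm 1\}^{K \times M}$, put into $\cV$ the tuple
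\[
v_l = M^{-1/2} \sum_i \omega_{li} u_i, \qquad l = 1, \ldots, K.
\]

Fix $a$ and $\ta$, and a system with $\ta(p) > 1 - \dt/2$. Set
\[
a_{ij} = u_i^* a u_j, \qquad \bar{a} = \frac{1}{M} \sum_i a_{ii}, \qquad r_{kl} = v_k^* a v_l - \dt_{kl} \bar{a}.
\]
We have $\sum_{i,j} \| a_{ij} \|_{2,\ta}^2 = \ta(papa) \leq 1$. So the average of $\| r_{kl} \|_{2,\ta}^2$ over $\omega$ is at most $2/M^2$. Moreover $r_{kl} \in \her(h)$ and $d_{\ta}(h) \leq 1/M$, so $|\ta(x r_{kl})| \leq M^{-1/2} \| r_{kl} \|_{2,\ta}$ for every contraction $x$. Therefore, whatever the $x_l$ are,
\[
\ta(w_v^* w_v a) = \sum_{k,l} \ta(x_l^* x_k v_k^* a v_l) \geq \ta(\bar{a}) - M^{-1/2} \sum_{k,l} \| r_{kl} \|_{2,\ta}.
\]
Since $\ta(\bar{a}) = \ta(pa)/M \geq (\ta(a) - \dt/2)/M$, the average of the right side over $\omega$ is at least $(\ta(a) - \dt)/M$. All terms $\ta(w_v^* w_v a)$ are nonnegative, so the result follows.
\end{proof}

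\begin{prp}\label{P_TrComp}
Let $a, b \in B_{+}$ with $\| a \| \leq 1$, and suppose there is $\eta > 0$ such that $d_{\ta}(a) + \eta \leq d_{\ta}(b)$ for all $\ta \in \T(B)$. For every $\ep > 0$ there is $s \in B$ with $0 \leq s \leq a$, $s \precsim b$, and $\ta(a - s) < \ep$ for all $\ta \in \T(B)$.
\end{prp}

\begin{proof}
Choose $K$ with $K \eta > 1 + \rc(B)$. Apply Lemma~\ref{L_Test} with $\dt = \ep/2$, and choose an integer $m$ with $3K^2/(m \kp) < \ep/2$. Let $v(1), \ldots, v(N)$ be the members of $\cV$, listed $m$ times over, and set $\theta = N^{-2}$.

We construct $s_0 = 0, s_1, \ldots, s_N$ with $0 \leq s_j \leq a$ and $s_j \precsim b$. Write $a_j = a - s_j$. Given $s_{j-1}$, Lemma~\ref{L_Compl} provides $c \in B_{+}$ with $(s_{j-1} - \theta)_{+} \oplus c \precsim b$ and $d_{\ta}(c) \geq \eta$ for all $\ta$. By the choice of $K$, we have $1 \precsim c \otimes 1_K$. So there are $x_1, \ldots, x_K \in B$ with $\sum_l x_l^* x_l = 1$ and $x_l x_l^* \in \her(c)$. Form $w = \sum_l x_l v(j)_l^*$, and set
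\[
y_j = K^{-2} w^* w, \qquad s_j = (s_{j-1} - \theta)_{+} + a_{j-1}^{1/2} y_j a_{j-1}^{1/2}.
\]
Then $0 \leq y_j \leq 1$ and $y_j \precsim c$, so $s_j$ has the required properties. Moreover,
\[
a_j \leq a_{j-1} - a_{j-1}^{1/2} y_j a_{j-1}^{1/2} + \theta.
\]
It follows that $\sum_j \ta(y_j a_{j-1}) \leq 1 + N\theta \leq 2$, and that $a_N \leq a_{j-1} + N\theta$ for all $j$. Hence $\sum_j \ta(y_j a_N) \leq 3$. Applying Lemma~\ref{L_Test} to $a_N$, once for each of the $m$ repetitions, gives $m \kp K^{-2} (\ta(a_N) - \dt) \leq 3$. Take $s = s_N$.
\end{proof}

Let $J$ be the ideal of sequences $(b_m) \in l^{\infty}(B)$ with $\sup_{\ta \in \T(B)} \ta(b_m^* b_m) \to 0$, and set
\[
\bB = l^{\infty}(B)/J.
\]
A \emph{limit trace} on $\bB$ is one of the form $(b_m) \mapsto \lim_{m \to \omega} \ta_m(b_m)$, with $\ta_m \in \T(B)$ and $\omega$ a free ultrafilter. The limit traces are jointly faithful. A projection $p \in \bB$ is \emph{standard} if all tracial states of $\bB$ take the same dyadic rational value on $p$. We denote this value by $|p|$.

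\begin{prp}\label{P_Std}
\mbox{}
\begin{enumerate}
\item Every dyadic rational in $[0,1]$ is $|p|$ for some standard projection $p$.
\item Let $p$ and $q$ be standard, and let $k \in \bB_{+}$ satisfy $|p| + d_{\ta}(k) \leq |q|$ for all $\ta \in \T(\bB)$. There is $v \in \bB$ with $v^*v = p$, $vv^* \leq q$, and $kv = 0$.
\end{enumerate}
In particular, standard projections of equal trace are Murray--von Neumann equivalent, and every nonzero standard corner of $\bB$ contains a unital copy of $M_{2^j}$ for every $j$.
\end{prp}

\begin{proof}
We first prove both parts with limit traces in place of all tracial states, both in the definition of ``standard'' and in the hypothesis of~(2).

For (1), let $0 < \ld < 1$ and $\ep > 0$, and take $e$ from Lemma~\ref{L_Thiel}. By compactness of $\T(B)$ there is a positive contraction $a \in C^*(e)$ with $\ta(a) > \ld - \ep$ for all $\ta$. Proposition~\ref{P_TrComp}, applied in a matrix algebra over $B$, gives $0 \leq s \leq a$ with $s \precsim 1_B$ and $\ta(a - s) < \ep$. Choose $x$ with $x^*x = (s - \ep)_{+}$ and $p_{\ep} = xx^* \in B$. Then $0 \leq p_{\ep} \leq 1$ and
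\[
\ld - 3\ep < \ta(p_{\ep}) \leq d_{\ta}(p_{\ep}) \leq \ld.
\]
So $(p_{1/m})_m$ represents a projection on which every limit trace has the value $\ld$.

For (2), replacing $k$ with $k + 1 - q$ reduces to the case $q = 1$. Lift $p$ to positive contractions $p_m$. After replacing $p_m$ with $(2p_m - 1)_{+}$, we have $\limsup_m \sup_{\ta} d_{\ta}(p_m) \leq |p|$. Lift $k$ to positive elements $k_m$. Fix $\ep > 0$ and set $b_m = (1 - k_m/\ep)_{+}$. Each limit trace is at least $|p|$ on $(1 - k/\ep)_{+}$, so $\liminf_m \inf_{\ta} d_{\ta}(b_m) \geq |p|$.

Choose a nonzero $t \in B_{+}$ with $d_{\ta}(t) < \ep$ for all $\ta$. For large $m$, Proposition~\ref{P_TrComp} applies in $M_2(B)$ to $p_m \oplus 0$ and $b_m \oplus t$. We get $0 \leq s \leq p_m$ with $s \precsim b_m \oplus t$ and $\ta(p_m - s) < \ep$. So there are $v_m, x \in B$ with
\[
v_m^* v_m + x^*x = (s - \ep)_{+}, \qquad v_m v_m^* \in \her(b_m), \qquad xx^* \in \her(t).
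\]
Then $v_m^* v_m \leq p_m$, $\ta(p_m - v_m^* v_m) < 3\ep$ for all $\ta$, and $\| k_m v_m \| \leq \ep$. Letting $\ep$ tend to zero sufficiently slowly with $m$ produces $v$.

These two statements imply that $1$ is a sum of $2^j$ equivalent projections, and that a projection with constant value $i/2^j$ on limit traces is equivalent to a sum of $i$ of them. Such a projection is therefore standard. This proves the proposition as stated.
\end{proof}

\section{Uniform paving by invariant projections}\label{S_Pav}

In this section $\af$ is a continuous action of a compact group $G$ on a unital C*-algebra $A$, and $B = A^{\af}$ is admissible. Let $\nu$ be normalized Haar measure. In any algebra with a continuous action of $G$, write $E(x) = \int_G \af_g(x) \, d\nu(g)$. An element is \emph{$G$-finite} if its orbit spans a finite-dimensional space. By the Peter--Weyl theorem, every element is a limit of its convolutions with representative functions, and these are $G$-finite.

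\subsection{The equicontinuous sequence algebra}

\begin{lem}\label{L_Avg}
In a unital C*-algebra with a continuous action of $G$, let $x$ be selfadjoint, and let $k \geq 0$ satisfy $x \leq k$. Let $U \subseteq G$ be a nonempty open set with $\| \af_g(x) - x \| \leq \ep$ for $g \in U$. Then $x \leq \ep + \nu(U)^{-1} E(k)$.
\end{lem}

\begin{proof}
Average the inequality $x \leq \ep + \af_g(k)$ over $g \in U$.
\end{proof}

The following lemma adapts Izumi's argument for inclusions of simple C*-algebras~\cite{Iz}.

\begin{lem}\label{L_Frame}
Let $\pi$ be an $n$-dimensional unitary representation of $G$. Let $\cE$ be the set of columns $Y \in M_{n,1}(A)$ with $\af_g(Y) = \pi(g)^* Y$ for all $g$. There are $Y_1, \ldots, Y_m \in \cE$ such that $Y = \sum_j Y_j Y_j^* Y$ for all $Y \in \cE$.
\end{lem}

\begin{proof}
Let $D = \{ x \in M_n(A) \colon \af_g(x) = \pi(g)^* x \pi(g) \mbox{ for all } g \}$, which contains $B \otimes 1_n$. The closed span $I$ of $\cE \cE^*$ is an ideal of $D$, which we may assume is nonzero. Let $(e_i)$ be an increasing approximate identity of $I$ which is quasicentral for $D$. Then $b_i = \Tr(e_i)$ is a bounded increasing asymptotically central net in $B_{+}$. Set $\kp = \sup_i \| b_i \|$.

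Given $\ep > 0$, choose $i_0$ such that $h = (b_{i_0} - (\kp - \ep))_{+} \neq 0$. By simplicity there are $y_l \in B$ with $\sum_l y_l^* h^2 y_l = 1$. For $i \geq i_0$ we have $\sum_l y_l^* h b_i h y_l \geq \kp - \ep$, and the distance from the left side to $b_i$ tends to zero. Hence $b_i \to \kp \cdot 1$ in norm. Since $\| x \| \leq n \| \Tr(x) \|$ for $x \geq 0$, the net $(e_i)$ converges in norm. So $I$ is unital.

The span of $\cE \cE^*$, being a dense ideal of $I$, contains the unit of $I$. So some finite sum $S = \sum_j Y_j' (Y_j')^*$ with $Y_j' \in \cE$ is invertible in $I$. Take $Y_j = S^{-1/2} Y_j'$.
\end{proof}

Let $l^{\infty}_{\af}(A)$ be the algebra of elements of $l^{\infty}(A)$ on which the termwise action of $G$ is continuous. Its fixed point algebra is $l^{\infty}(B)$.

\begin{lem}\label{L_Hull}
Let $y \in l^{\infty}_{\af}(A)$ be $G$-finite. There are a homomorphism $\theta \colon B \to M_m(B)$ and a column $z \in M_{m,1}(l^{\infty}(B))$ such that, with $\theta$ applied termwise,
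\[
y^* s y \leq z^* \theta(s) z \qquad \mbox{for all } s \in l^{\infty}(B)_{+}.
\]
\end{lem}

\begin{proof}
The element $y$ is an entry of a column $Y$ satisfying $\af_g(Y) = \pi(g)^* Y$, for some finite-dimensional unitary representation $\pi$. Take $Y_j$ from Lemma~\ref{L_Frame}, and set $\theta(b) = (Y_i^* b Y_j)_{i,j}$ and $z_j = Y_j^* Y$. Since $B \cE \subseteq \cE$, the map $\theta$ is a homomorphism. Since $Y = \sum_j Y_j z_j$, we have $y^* s y \leq Y^* s Y = z^* \theta(s) z$.
\end{proof}

For $\ta \in \T(B)$, the trace $\ta \circ \theta$ has norm at most $m$. So $\theta(J) \subseteq M_m(J)$. Consider the invariant closed left ideal
\[
\cI = \{ x \in l^{\infty}_{\af}(A) \colon E(x^*x) \in J \}.
\]
If $x \in \cI$, $y$ is $G$-finite, and $\ep > 0$, then Lemmas \ref{L_Avg} and~\ref{L_Hull} show that $y^* x^* x y \leq \ep \| y \|^2 + s$ for some $s \in J_{+}$. Hence $xy \in \cI$, and by density $\cI$ is a two-sided ideal. Also $\cI \cap l^{\infty}(B) = J$. Thus
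\[
\bA = l^{\infty}_{\af}(A)/\cI
\]
carries a continuous action of $G$ with fixed point algebra $\bB$.

A $G$-finite $y \in \bA$ has a $G$-finite lift. Passing to the quotient in Lemma~\ref{L_Hull}, we get a map $T_y \colon \bB_{+} \to \bB_{+}$, namely $T_y(s) = z^* \theta(s) z$, and a constant $C_y$ such that
\begin{equation}\label{E_Ty}
\begin{gathered}
y^* s y \leq T_y(s), \\
\sup_{\ta} \ta(T_y(s)) \leq C_y \sup_{\ta} \ta(s), \qquad
\sup_{\ta} d_{\ta}(T_y(s)) \leq C_y \sup_{\ta} d_{\ta}(s).
\end{gathered}
\end{equation}
Here the suprema are over $\T(\bB)$.

\subsection{Central states}

Let $\cC$ be the compact convex set of states $\ph$ on $\bA$ such that $\ph(bx) = \ph(xb)$ for all $b \in \bB$ and $x \in \bA$. Such states restrict to tracial states on $\bB$, and $\ta \circ E \in \cC$ for every $\ta \in \T(\bB)$. Set $\| x \|_{\ph} = \ph(x^*x)^{1/2}$. For $a, x \in \bA$ and $b \in \bB$ we have $\| a x b \|_{\ph} \leq \| a \| \| x \|_{\ph} \| b \|$. For $G$-finite $y$, (\ref{E_Ty}) gives
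\begin{equation}\label{E_Right}
\| b y \|_{\ph}^2 \leq C_y \sup_{\ta \in \T(\bB)} \ta(b^*b).
\end{equation}

Call $x \in \bA$ \emph{null} if $\ph(x) = 0$ for all $\ph \in \cC$. The null elements form a closed, selfadjoint, $G$-invariant subspace. We need three facts about it.
\begin{enumerate}
\item[(N1)] It is the closed span of the commutators $[b,x]$ with $b \in \bB$ and $x \in \bA$.
\item[(N2)] If $x$ is selfadjoint and $\ph(x) < \ld$ for all $\ph \in \cC$, then $x \leq \ld + y$ for some selfadjoint null $y$.
\item[(N3)] If matrix units in $\bB$ are used to write $\bA = M_m(\bA_0)$ and $\bB = M_m(\bB_0)$, then $x$ is null if and only if $\Tr(x)$ is in the closed span of $[\bB_0, \bA_0]$.
\end{enumerate}
Fact (N1) follows from the Hahn--Banach theorem, since the Jordan decomposition preserves invariance under the unitaries of $\bB$. If (N2) failed, a functional separating the positive invertible elements from the elements $\ld + y - x$ would be a multiple of some $\ph \in \cC$ with $\ph(x) \geq \ld$. For (N3), note that $\Tr$ maps $[\bB, \bA]$ into the span of $[\bB_0, \bA_0]$, and that $x - e_{11} \otimes \Tr(x)$ is a sum of commutators with scalar matrices.

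\begin{lem}\label{L_Units}
Let $p \in \bB$ be a nonzero standard projection, let $n$ be a power of~$2$, let $\cZ \subseteq \bA$ be finite, and let $\ep > 0$. There are matrix units $(e_{ij})_{i,j=1}^n$ in $\bB$ with $\sum_i e_{ii} = p$ such that
\[
|\ph(z e_{ij} z')| < \ep \qquad \mbox{for } i \neq j, \ z, z' \in \cZ, \ \ph \in \cC.
\]
\end{lem}

\begin{proof}
We may assume that $\cZ = \cZ^*$ consists of $G$-finite contractions. For a standard projection $f$, set $k(f) = \sum_{z,z' \in \cZ} T_z(T_{z'}(f))$. By (\ref{E_Ty}) there is $C$, depending only on $\cZ$, such that $d_{\ta}(k(f)) \leq C|f|$ for all $f$ and $\ta$.

We claim that if $f'$ is a projection in $\bB$ with $k(f) f' = 0$, and $v \in f' \bB f$, then $z v z'$ and $z v^* z'$ are null for $z, z' \in \cZ$. Set $s = T_{z'}(f)$ and $g_i = s(s + 1/i)^{-1}$. Since $(z')^* f z' \leq s$, we have $f z' g_i \to f z'$. Since $z^* s z \leq k(f)$, we have $s z f' = 0$, so $g_i z f' = 0$. Therefore
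\[
\ph(z v z') = \lim_i \ph(z v z' g_i) = \lim_i \ph(g_i z v z') = 0.
\]
Taking adjoints gives the assertion for $v^*$.

Choose a dyadic $\dt \in (0, |p|)$ with $C_z \dt < \ep^2$ for all $z \in \cZ$. Choose $j$ so large that $\kp = (|p| - \dt)/(2^j n)$ satisfies $(1 + nC) \kp \leq \dt$. We successively choose $2^j n$ orthogonal standard subprojections of $p$, each of trace $\kp$, in $2^j$ blocks of size $n$. Each new projection is required to annihilate $k(f)$ for all earlier $f$ in its block. The unused part of $p$ always has trace at least $\dt$, so Proposition~\ref{P_Std}(2) permits these choices.

Extend each block to a system of $n \times n$ matrix units. Choose also matrix units $e_{ij}^0$ whose diagonal sum is the remaining part of $p$, which has trace $\dt$. Let $e_{ij}$ be the sum of all these systems. For $i \neq j$, the claim and (\ref{E_Right}) give
\[
|\ph(z e_{ij} z')| = |\ph(z e_{ij}^0 z')| \leq \| e_{ij}^0 z' \|_{\ph} < \ep. \qedhere
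\]
\end{proof}

We use this lemma in two ways. For $n = 2$, the selfadjoint unitary $h = e_{12} + e_{21}$ of $p \bB p$ makes $\ph(z h z')$ uniformly small. For general $n$, and with $1 \in \cZ$, the standard projection $f = \frac{1}{n} \sum_{i,j} e_{ij} \leq p$ has trace $|p|/n$ and makes $\ph(fz) - \frac{1}{n} \ph(pz)$ uniformly small.

\subsection{Paving}

A \emph{partition} of a standard projection $q$ is a finite set $P$ of orthogonal standard projections with sum $q$. Set $\Phi_P(x) = \sum_{p \in P} p x p$. If $M$ is a matrix algebra which is a unital subalgebra of $q \bB q$, and $x \in q \bA q$, let $\Phi_M(x)$ be the average of $u x u^*$ over the unitary group of $M$. Both maps are orthogonal projections for the semi-inner product defined by any $\ph \in \cC$. For a finite tuple $y = (y_i)$, all operations are applied to each entry, and $\| y \|_{\ph}^2 = \sum_i \| y_i \|_{\ph}^2$.

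We first pave at a single state, following the method of~\cite{Po1}.

\begin{lem}\label{L_Local}
Let $q$ be a nonzero standard projection, and let $y$ be a finite tuple of null elements of $q \bA q$. For every $\ph \in \cC$ and $\ep > 0$ there is a partition $P$ of $q$ with $\| \Phi_P(y) \|_{\ph} < \ep$.
\end{lem}

\begin{proof}
Let $M \cong M_m$ be a unital subalgebra of $q \bB q$, with $m$ a power of $2$. Let $\bA_M$ and $\bB_M$ be its commutants in $q \bA q$ and $q \bB q$, and set $x = \Phi_M(y)$. By (N3), the entries of $x$ are in the closed span of $[\bB_M, \bA_M]$. Also $\bB_M$ is isomorphic to a standard corner of $\bB$, so it has the form $M_2(D)$.

We claim that there is a unital copy $M_1$ of $M_2$ in $\bB_M$ such that
\[
\| x - \Phi_{M_1}(x) \|_{\ph} \geq \tfrac{1}{13} \| x \|_{\ph}.
\]
Suppose not. Then $\| x \|_{\ph} > 0$, and we normalize it to be $1$. Every contraction $b$ in any such $M_1$ satisfies $\| [b,x] \|_{\ph} \leq 2/13$. This applies to $e_{12} \otimes u$ and $e_{21} \otimes u$ for unitaries $u \in D$. By the Russo--Dye theorem, the same bound holds when $u$ is any contraction. The elements $e_{11} \otimes u$ and $e_{22} \otimes u$ are products of two elements of this type, so the bound for them is $4/13$. Hence $\| w x w^* - x \|_{\ph} \leq 12/13$ for every unitary $w \in \bB_M$. In the Hilbert space defined by $\ph$, let $\xi$ be the vector of least norm in the closed convex hull of the $w x w^*$. Then $\| \xi - x \|_{\ph} \leq 12/13$. But $\xi$ is invariant under conjugation, so it is orthogonal to commutators, and hence to $x$. This contradiction proves the claim.

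Replacing $M$ with the algebra generated by $M$ and $M_1$ doubles $m$, and multiplies $\| \Phi_M(y) \|_{\ph}^2$ by at most $1 - 13^{-2}$. So we can make $m$ as large, and $\| \Phi_M(y) \|_{\ph}$ as small, as we please.

Let $P$ be the partition given by the diagonal matrix units of $M$. The unitary group of $M$ acts irreducibly on the matrices of trace zero, so the average of $\Phi_{uPu^*}$ over this group is $\Phi_M + (m+1)^{-1} (\mathrm{id} - \Phi_M)$. Hence some $u$ satisfies
\[
\| \Phi_{uPu^*}(y) \|_{\ph}^2 \leq \| \Phi_M(y) \|_{\ph}^2 + (m+1)^{-1} \| y \|_{\ph}^2. \qedhere
\]
\end{proof}

\begin{prp}\label{P_Pave}
Let $y$ be a finite tuple of null elements of $\bA$, and let $\ep > 0$. There is a partition $P$ of $1$ such that $\| \Phi_P(y) \|_{\ph} < \ep$ for all $\ph \in \cC$.
\end{prp}

\begin{proof}
Convolution preserves null elements, so we may assume that the entries of $y$ are $G$-finite contractions. Consider a nonzero standard projection $q$ and a partition $P$ of $1 - q$, and write $\Theta(P) = \sup_{\ph \in \cC} \| \Phi_P(y) \|_{\ph}^2$. Let $\gm = 2^{-j}$ with $j \geq 1$. We claim that $P$ can be enlarged to a partition $P'$ of $1 - q'$ such that
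\begin{equation}\label{E_Step}
|q'| = (1 - \gm) |q|, \qquad \Theta(P') \leq \Bigl( 1 + \frac{2\gm}{|q|} \Bigr) \Theta(P) + C \gm^2,
\end{equation}
where $C$ depends only on $y$.

Choose a unital matrix subalgebra $M \subseteq \bB$ containing $q$. Set $x = \Phi_P(y)$ and $x' = |q|^{-1} q \Phi_M(x)$. The tuple $y - x - qyq$ is null, and $x - x'$ is null by (N3). So $qyq + x'$ is a null tuple in $q \bA q$. Moreover,
\[
\| x' \|_{\ph}^2 = |q|^{-1} \| \Phi_M(x) \|_{\ph}^2 \leq \Theta(P)/|q|.
\]
By Lemma~\ref{L_Local}, for each $\ph \in \cC$ there is a partition $Q$ of $q$ with $\| \Phi_Q(y) \|_{\ph}^2 < \Theta(P)/|q| + \gm$. The left side is a continuous affine function of $\ph$. By the Hahn--Banach theorem, some convex combination of these functions satisfies the same strict inequality on all of $\cC$. Approximating the coefficients, we get partitions $Q_1, \ldots, Q_n$ of $q$, with $n$ a power of $2$, such that
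\begin{equation}\label{E_Mix}
\frac{1}{n} \sum_{l=1}^n \| \Phi_{Q_l}(y) \|_{\ph}^2 < \frac{\Theta(P)}{|q|} + \gm \qquad \mbox{for all } \ph \in \cC.
\end{equation}

We add projections to $P$ in $n$ stages, each of total trace $\gm |q|/n$. At stage $l$, let $F \leq q$ be the sum of those already added, so that $|F| \leq \gm |q|$. For each $p \in Q_l$, use Lemma~\ref{L_Units} to choose a standard projection $f_p \leq p$ of trace $\gm |p|/n$, with $\ph(f_p z)$ uniformly close to $(\gm/n) \ph(pz)$ for $z = F$ and for $z = \sum_i (p y_i p)^* (p y_i p)$. Set $f = \sum_p f_p$. We have
\[
(f_p y_i f_p)^* (f_p y_i f_p) \leq f_p (p y_i p)^* (p y_i p) f_p.
\]
So, with close enough approximations, for all $\ph \in \cC$ we get
\begin{equation}\label{E_Thin}
\ph(fF) \leq \frac{2\gm^2}{n}, \qquad
\sum_{p \in Q_l} \| f_p y f_p \|_{\ph}^2 \leq \frac{\gm}{n} \| \Phi_{Q_l}(y) \|_{\ph}^2 + \frac{\gm^2}{n}.
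\end{equation}

We now move $f$ off $F$. Since $2|f| + |F| \leq 2 \gm |q| \leq |q|$, Proposition~\ref{P_Std}(2) gives $w \in \bB$ with $w^*w = f$, $ww^* \leq q - F$, and $fw = 0$. Set $v = (1 - F) f + w (fFf)^{1/2}$. Then
\[
v^*v = f, \qquad vv^* \leq q - F, \qquad (v - f)^* (v - f) = 2 fFf.
\]
The last element has trace at most $4\gm^2/n$ at every $\ta \in \T(\bB)$. Write
\[
v^* y v - f y f = v^* y (v - f) + (v - f)^* y f,
\]
and use (\ref{E_Right}) on the second term. We get $\| v^* y v - f y f \|_{\ph}^2 \leq C_1 \gm^2/n$, with $C_1$ depending only on $y$. Add the projections $p' = v f_p v^*$, for $p \in Q_l$. They satisfy
\[
\sum_{p'} \| p' y p' \|_{\ph}^2 = \sum_p \| f_p v^* y v f_p \|_{\ph}^2 \leq 2 \sum_p \| f_p y f_p \|_{\ph}^2 + \frac{2 C_1 \gm^2}{n}.
\]
Summing over $l$, and using (\ref{E_Mix}) and~(\ref{E_Thin}), proves (\ref{E_Step}) with $C = 4 + 2C_1$.

Fix $\dt \in (0,1)$. Start with $q = 1$ and $P$ empty, and apply (\ref{E_Step}) until $|q| \leq \dt$ for the first time. This takes $N \leq 1 + \gm^{-1} \log(1/\dt)$ steps. At the end,
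\[
\Theta(P) \leq C N \gm^2 \exp(2 \gm N/\dt),
\]
which tends to zero as $\gm \to 0$. Adjoining $q$ to $P$ increases $\Theta(P)$ by at most $\dt$ times the length of the tuple $y$. Choose first $\dt$ and then $\gm$ sufficiently small.
\end{proof}

\begin{cor}\label{C_Sym}
Let $\cY, \cZ \subseteq \bA$ be finite, with all elements of $\cY$ null, and let $\ep > 0$. There is a selfadjoint unitary $H \in \bB$ such that
\[
|\ph(z H z')| < \ep \qquad \mbox{and} \qquad |\ph(z H y H z')| < \ep
\]
for all $y \in \cY$, $z, z' \in \cZ$, and $\ph \in \cC$.
\end{cor}

\begin{proof}
We may assume that $\cZ$ consists of $G$-finite contractions. Let $\dt > 0$, to be specified. Choose a partition $P$ of $1$ into nonzero projections with $\| \Phi_P(y) \|_{\ph}^2 < \dt$ for all $y \in \cY$ and $\ph \in \cC$. Order $P$, and use Lemma~\ref{L_Units} to choose successively selfadjoint unitaries $h_p \in p \bB p$. We require that $\ph(z h_p z')$, $\ph(z h_{p'} y h_p z')$, and $\ph(z h_p y h_{p'} z')$ have absolute value less than $\ep/(2 \card(P)^2)$, for all earlier $p'$ and all $y, z, z', \ph$. Set $H = \sum_p h_p$. The first estimate is immediate. With $x = H \Phi_P(y) H$, we also have
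\[
|\ph(z H y H z')| \leq \ep/2 + \| x z' \|_{\ph}.
\]

Now $\| x \| \leq \| y \|$ and $\| \af_g(x) - x \| \leq \| \af_g(y) - y \|$. So Lemma~\ref{L_Avg} gives $x^*x \leq \ep^2/8 + C E(x^*x)$, with $C$ depending only on $\cY$ and $\ep$. For $\ta \in \T(\bB)$ we have $\ta(E(x^*x)) < \dt$, because $\ta \circ E \in \cC$. By (\ref{E_Right}), $\| x z' \|_{\ph}^2 \leq \ep^2/8 + C C_{z'} \dt$. This is less than $\ep^2/4$ for a suitable $\dt$, which does not depend on $P$.
\end{proof}

\section{The lower bound for the fixed point algebra}\label{S_Main}

In the first result we keep the hypotheses and notation of Section~\ref{S_Pav}.

\begin{prp}\label{P_Barrier}
Let $e \in \bB$ be a nonzero standard projection, and let $X \in (1-e) \bA (1-e)$ be a contraction. Suppose there is $\sigma > |e|$ such that $\ph(X^*X) \geq \sigma$ for all $\ph \in \cC$. For every $\ep > 0$ there are $v \in \bB$ and a selfadjoint $d \in \bB$ such that
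\[
d \leq 1, \qquad d \leq v^* X^* X v, \qquad \ta(d) > |e| - \ep \quad \mbox{for all } \ta \in \T(\bB).
\]
\end{prp}

\begin{proof}
Choose $\ld$, $\mu$, and $s_1$ with $|e| < \ld < \mu < \sigma$ and $1/\mu < s_1 < 1/\ld$. Note that $\sigma \leq 1$. For $0 \leq s \leq s_1$, set
\[
a(s) = 1 - \ld s, \qquad b(s) = \mu s - 1.
\]
The numbers $a_1 = a(s_1)$ and $b_1 = b(s_1)$ are strictly positive. Set $\kp = a_1 b_1$. We first show that for every $\gm \in (0,1]$ there are a selfadjoint $W \in \bB$ and $K \in (e \bA e)_{+}$ such that, for all $\ph \in \cC$,
\begin{equation}\label{E_Goal}
e W X^* X W e + K \geq \kp e, \qquad \ph(W^2) \leq 2 s_1, \qquad \ph(K) \leq \gm^2.
\end{equation}

\emph{Step 1: the resolvent.}
Given $s \in [0, s_1]$, a selfadjoint $W \in \bB$, and $K \in (e \bA e)_{+}$, write $a = a(s)$ and $b = b(s)$, and set
\[
Z = XWe, \qquad L = -a(1-e) + Z + Z^* + K - be, \qquad \Sigma = a^{-1} Z^*Z + K - be.
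\]
Since $Z = (1-e) Z e$, the element $\Sigma$ is the Schur complement of the block $-a(1-e)$ in $L$. So $L$ is invertible if and only if $\Sigma$ is invertible in $e \bA e$. In that case $R = L^{-1}$ is given by
\begin{equation}\label{E_Schur}
R = -a^{-1}(1-e) + (e + a^{-1} Z) \Sigma^{-1} (e + a^{-1} Z)^*.
\end{equation}
In particular, $eRe = \Sigma^{-1}$. If $\Sigma \geq \gm e$, then $a^{-1} Z^*Z \leq \Sigma + b_1 e \leq (1 + b_1/\gm) \Sigma$, whence
\[
\| R \| \leq M_0 := a_1^{-1} + \gm^{-1} + a_1^{-1} (1 + b_1/\gm).
\]
This bound does not depend on $W$ or $K$.

\emph{Step 2: the induction.}
Let $\dt = s_1/n$, with $n$ large. For $k = 0, 1, \ldots, n$ we construct $W$ and $K$ such that, with $s = k\dt$, we have $\Sigma \geq \gm e$ and, for all $\ph \in \cC$,
\begin{equation}\label{E_Ind}
\begin{gathered}
\ph(eRe) + \gm^{-2} \ph(K) \leq |e| + k C \dt^{3/2}, \\
\ph(X^* R X) \leq -\sigma + k C \dt^{3/2}, \qquad \ph(W^2) \leq 2 k \dt.
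\end{gathered}
\end{equation}
The constant $C$, determined below, depends only on $M_0$. We take $n$ so large that $\dt \leq 1$, $4 M_0 \dt^{1/2} \leq 1$, and
\[
n C \dt^{3/2} = C s_1 \dt^{1/2} < \min(\ld - |e|, \, \sigma - \mu).
\]
For $k = 0$, take $W = K = 0$. Then $\Sigma = e$ and $R = e - (1-e)$, so the conditions hold.

Suppose they hold for some $k < n$. Then $\ph(eRe) < \ld$ and $\ph(X^*RX) < -\mu$ for all $\ph$. By (N2), there are selfadjoint null elements $y_1$ and $y_2$ with
\[
eRe \leq \ld + y_1, \qquad X^* R X \leq -\mu + y_2.
\]
The element $y_3 = eRX$ is null because $Xe = 0$. For a selfadjoint unitary $H \in \bB$, set
\begin{gather*}
\Delta = XHe + eHX^*, \qquad \Lambda = \ld (1-e) - \mu e, \\
\Omega = X H y_1 H X^* + e H y_2 H e + X H y_3 H e + e H y_3^* H X^*.
\end{gather*}
Expanding, and using $H^2 = 1$ and $XX^* \leq 1 - e$, we get
\begin{equation}\label{E_Drift}
\Delta R \Delta \leq \Lambda + \Omega.
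\end{equation}
By Corollary~\ref{C_Sym}, we can choose $H$ so that, for $z \in \{ e, X \}$ and all $\ph \in \cC$,
\begin{equation}\label{E_Choice}
|\ph(z^* R \Delta R z)| \leq \dt, \qquad |\ph(z^* R \Omega R z)| \leq \dt^{1/2}, \qquad |\ph(WH)| \leq \tfrac{1}{2} \dt^{1/2}.
\end{equation}

Set $W' = W + \dt^{1/2} H$. Then $\ph((W')^2) \leq \ph(W^2) + 2\dt$. For $0 \leq \theta \leq 1$, the triple $(s + \theta \dt, \, W + \theta \dt^{1/2} H, \, K)$ gives the element $L + \theta (\dt^{1/2} \Delta + \dt \Lambda)$. This is invertible, since $\| \Delta \|, \| \Lambda \| \leq 1$. The corresponding Schur complements form a continuous path of invertible selfadjoint elements starting at $\Sigma$. So they are all positive. Let $\Sigma'$ and $R'$ correspond to $\theta = 1$. The Neumann series gives
\[
\bigl\| R' - \bigl( R - \dt^{1/2} R \Delta R + \dt R (\Delta R \Delta - \Lambda) R \bigr) \bigr\| \leq C_0 \dt^{3/2},
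\]
with $C_0$ depending only on $M_0$. With $C = C_0 + 2$, it follows from (\ref{E_Drift}) and~(\ref{E_Choice}) that
\begin{equation}\label{E_Incr}
\ph(z^* R' z) \leq \ph(z^* R z) + C \dt^{3/2} \qquad \mbox{for } z \in \{ e, X \}.
\end{equation}

To restore the lower bound on the Schur complement, set $K' = K + (\gm e - \Sigma')_{+}$. Let $\Sigma''$ and $R''$ correspond to $(s + \dt, W', K')$. Then $\Sigma'' = \max(\Sigma', \gm e) \geq \gm e$. Since $t^{-1} - \gm^{-1} \geq \gm^{-2} (\gm - t)$ for $0 < t \leq \gm$, we have
\[
(\Sigma'')^{-1} + \gm^{-2} (K' - K) \leq (\Sigma')^{-1}.
\]
By (\ref{E_Schur}), also $R'' \leq R'$. Together with (\ref{E_Incr}), these inequalities prove (\ref{E_Ind}) for $k + 1$.

At $k = n$, the inequality $\Sigma \geq 0$ implies $Z^*Z + K \geq \kp e$. Since $eRe \geq 0$, (\ref{E_Ind}) gives $\ph(K) \leq \ld \gm^2 \leq \gm^2$. This proves~(\ref{E_Goal}).

\emph{Step 3: making the error invariant.}
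Choose $N > 0$ with $2 s_1/N < \ep/3$. Next choose an open neighborhood $U$ of the identity such that
\[
(N/\kp) \| \af_g(X^*X) - X^*X \| \leq \ep/3 \qquad \mbox{for } g \in U.
\]
Finally, choose $\gm \in (0,1]$ with $\gm^2/(\kp \nu(U)) < \ep/3$, and take $W$ and $K$ as in~(\ref{E_Goal}). Using functional calculus in $e \bB e$, set
\[
h = (e + N^{-1} e W^2 e)^{-1/2}, \qquad v = \kp^{-1/2} W h.
\]
Then $\| v \|^2 \leq N/\kp$, and $h^2 \geq e - N^{-1} e W^2 e$, so $\ta(h^2) > |e| - \ep/3$ for all $\ta \in \T(\bB)$. By (\ref{E_Goal}),
\[
h^2 - v^* X^* X v \leq \kp^{-1} h K h.
\]
Since $h$ and $v$ are invariant, elements of $U$ move the left side by at most $\ep/3$. Lemma~\ref{L_Avg} therefore shows that
\[
d = h^2 - \frac{\ep}{3} - \frac{h E(K) h}{\kp \nu(U)}
\]
satisfies $d \leq v^* X^* X v$. Clearly $d \leq 1$. Since $\ta(E(K)) \leq \gm^2$, we get $\ta(d) > |e| - \ep$.
\end{proof}

\begin{thm}\label{T_Dom}
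Let $\af$ be an action of a compact group on a residually stably finite unital C*-algebra $A$, and suppose that $B = A^{\af}$ is admissible. Let $\rho > 0$, and let $c \in M_{\infty}(A)_{+}$ satisfy $d_{\ta}(c) > \rho$ for all $\ta \in \QT(A)$. Then there is $b \in M_{\infty}(B)_{+}$ such that $b \precsim_A c$ and $d_{\ta}(b) > \rho$ for all $\ta \in \T(B)$.
\end{thm}

\begin{proof}
Take $X \in M_{n,m}(A)$ and $\rho'$ from Lemma~\ref{L_X}. Choose $N \geq 2 \max(m,n)$, and place $X$ in the upper left corner of $M_{2N}(A)$. Form $\bA$ and $\bB$ from the amplified action on $M_{2N}(A)$, whose fixed point algebra $M_{2N}(B)$ is admissible. Elements of $\cC$ are invariant under conjugation by scalar unitary matrices, so $\ph(X^*X) = \rho'/(2N)$ for all $\ph \in \cC$. The projection $0_N \oplus 1_N$ is standard, and $\rho' \leq m < N$. So there are a standard projection $e \leq 0_N \oplus 1_N$ and $\ep > 0$ with
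\[
\frac{\rho}{2N} + 3\ep < |e| < \frac{\rho'}{2N}.
\]

Take $v$ and $d$ from Proposition~\ref{P_Barrier}. Lift them to bounded sequences $(v_k)$ and $(d_k)$ in $M_{2N}(B)$, with $d_k$ selfadjoint and $d_k \leq 1$. The selfadjoint element $x = (d_k - v_k^* X^* X v_k)_k$ of $l^{\infty}_{\af}(M_{2N}(A))$ has $x_{+} \in \cI$. Hence $(r_k) = E(x_{+})$ is in $J$. By Lemma~\ref{L_Avg}, there is $C > 0$ such that
\[
d_k' := d_k - \ep - C r_k \leq v_k^* X^* X v_k \qquad \mbox{for all } k.
\]
Every limit trace is greater than $|e| - 2\ep$ on $(d_k')$. So for large $k$, every tracial state of $M_{2N}(B)$ is greater than $\rho/(2N)$ on $d_k'$. Set $b = (d_k')_{+}$ for such a $k$. It is a positive contraction, so $d_{\ta}(b) \geq \ta(d_k') > \rho$ for all $\ta \in \T(B)$. Also $b^3 \leq b v_k^* X^* X v_k b$, so $b \precsim XX^* \precsim c$.
\end{proof}

\begin{thm}\label{T_Main}
Let $G$ be a compact group, let $A$ be a residually stably finite unital C*-algebra, and let $\af$ be an action of $G$ on $A$. Suppose that $A^{\af}$ is simple and infinite-dimensional, and that every quasitrace on $A^{\af}$ is a trace. Then
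\[
\rc(A) \leq \rc(A^{\af}).
\]
\end{thm}

\begin{proof}
Set $B = A^{\af}$. We may assume that $\rc(B) < \infty$, so that $B$ is admissible. Let $\rho > r > \rc(B)$. Choose a nonzero $t \in B_{+}$ with $d_{\ta}(t) < \rho - r$ for all $\ta \in \T(B)$. Then $t$ is full in $B$, and hence in $A$.

Let $c \in M_{\infty}(A)_{+}$ satisfy $d_{\ta}(c) > \rho$ for all $\ta \in \QT(A)$, and take $b$ from Theorem~\ref{T_Dom}. Since $B$ has $r$-comparison, $t \precsim_B b \precsim_A c$. Proposition~\ref{P_Crit} gives $\rc(A) \leq \rho$.
\end{proof}

For example, let a discrete abelian group $\Gamma$ act on an infinite-dimensional exact simple unital C*-algebra $B$, with residually stably finite crossed product. Applying Theorem~\ref{T_Main} to the dual action gives $\rc(B \rtimes \Gamma) \leq \rc(B)$.

\section{Equality for actions with tracial Rokhlin properties}\label{S_Eq}

The following weak tracial Rokhlin property with comparison is modeled on the definitions in \cite{MP} and~\cite{FT}. We keep only the conditions we use. The group acts on $C(G)$ by left translation.

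\begin{dfn}\label{D_R}
Let $\af$ be an action of a second countable compact group $G$ on an infinite-dimensional simple unital C*-algebra $A$. We say that $\af$ has \emph{property~(R)} if the following holds. For all finite sets $F \subseteq A$ and $S \subseteq C(G)$, every $\ep > 0$, and every nonzero $y \in (A^{\af})_{+}$, there is an equivariant completely positive contraction $\psi \colon C(G) \to A$ such that, with $f = \psi(1)$:
\begin{enumerate}
\item $\| \psi(h) \psi(h') - f \psi(hh') \| < \ep$ for $h, h' \in S$.
\item $\| \psi(h) a - a \psi(h) \| < \ep$ for $h \in S$ and $a \in F$.
\item $(1 - f - \ep)_{+} \precsim_{A^{\af}} y$.
\item $\| f \| > 1 - \ep$.
\end{enumerate}
\end{dfn}

The Rokhlin property and the tracial Rokhlin property with comparison both imply property~(R); see Section~2 of~\cite{MP}. So does the weak tracial Rokhlin property when $G$ is finite. Indeed, by Lemma~3.10 of~\cite{AGP} we may assume that $y$ has spectrum $[0,1]$. Take the elements $f_g$ of Lemma~3.3 of~\cite{AGP} for $x = y$ and a sufficiently small tolerance, and set $\psi(h) = \sum_g h(g) f_g$. Lemma~3.7 of~\cite{AGP} gives the subequivalence in~(3) within $A^{\af}$.

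The next proof is the averaging argument of \cite{AGP} and~\cite{MP}; see also~\cite{FT}. It is included to cover the definition just given.

\begin{prp}\label{P_Upper}
Let $A$ be stably finite and let $\af$ have property~(R). Then $B = A^{\af}$ is simple and infinite-dimensional, and $\rc(B) \leq \rc(A)$.
\end{prp}

\begin{proof}
Fix a nonzero $y \in B_{+}$ and a separable invariant unital subalgebra $A_0 \subseteq A$. Choose maps $\psi_k$ as in Definition~\ref{D_R}, with tolerances $\ep_k \to 0$ and with increasing finite sets having dense unions in $A_0$ and $C(G)$. They define an equivariant completely positive map $\psi$ from $C(G)$ to $l^{\infty}_{\af}(A)/c_0(A)$, whose range commutes with $A_0$. Set $f_k = \psi_k(1)$ and $f = \psi(1)$. Apply the completely positive map $h \otimes a \mapsto \psi(h) a$ to the invariant element $g \mapsto \af_g(a)$ of $C(G) \otimes A_0$. This gives a completely positive contraction $\pi \colon A_0 \to l^{\infty}(B)/c_0(B)$ such that
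\[
\pi(1) = f, \qquad \pi(a) \pi(a') = f \pi(aa'), \qquad b \pi(a) = \pi(ba), \qquad \pi(a) b = \pi(ab)
\]
for $a, a' \in A_0$ and $b \in A_0 \cap B$. Below, $A_0$ is taken to contain all the elements under discussion.

Write $1 = \sum_i a_i^* y a_i$ with $a_i \in A$. Then $\sum_i \pi(a_i)^* y \pi(a_i) = f^2$. So $f_k \to 0$ modulo the closed ideal of $B$ generated by $y$. By Definition~\ref{D_R}(3), also $f_k \to 1$ modulo this ideal. Hence $B$ is simple.

The algebra $A$ has an infinite-dimensional separable simple unital subalgebra $A_1$; see Section II.8.5 of~\cite{Bl}. Take $A_0 \supseteq A_1$. If $B$ were finite-dimensional, we could compose $\pi$ with a limit along an ultrafilter, and divide by the image of $f$ on its support. This image is nonzero by Definition~\ref{D_R}(4). We would get a nonzero homomorphism $A_1 \to B$, which is impossible.

Now suppose that $\rho > \rc(A)$, and let $\dt > 0$. Choose a nonzero positive contraction $t \in B$ with $d_{\ta}(t) < \dt$ for all $\ta \in \QT(B)$. Let $c \in M_n(B)_{+}$ satisfy $d_{\ta}(c) > \rho + 2\dt$ for all $\ta \in \QT(B)$. Apply Lemma~\ref{L_Compl} to a nonzero element dominated by $c$ and of rank less than $\dt$. We obtain a nonzero $y \in B_{+}$ and $c' \in M_n(B)_{+}$ with $y \oplus c' \precsim_B c$ and $d_{\ta}(c') > \rho + \dt$ for all $\ta \in \QT(B)$. Quasitraces on $A$ restrict to quasitraces on $B$, so $t \precsim_A c'$.

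Given $\ep > 0$, choose $v \in M_{n,1}(A)$ with $\| v^* c' v - t \| < \ep$, and construct $\pi$ using this $y$. Then $\pi(v)^* c' \pi(v) = f \pi(v^* c' v)$ has distance less than $\ep$ from $ftf$. So $(f_k t f_k - \ep)_{+} \precsim_B c'$ for large $k$. Taking also $\ep_k \leq \ep$, and using (\ref{E_Cut}), we get
\[
(t - 3\ep)_{+} \precsim_B (f_k t f_k - \ep)_{+} \oplus (1 - f_k - \ep)_{+} \precsim_B c' \oplus y \precsim_B c.
\]
Thus $t \precsim_B c$, and Proposition~\ref{P_Crit} gives $\rc(B) \leq \rho + 2\dt$.
\end{proof}

\begin{thm}\label{T_Eq}
Let $G$ be a second countable compact group, let $A$ be an infinite-dimensional stably finite simple unital C*-algebra, and let $\af$ be an action of $G$ on $A$ with property~(R). Suppose that $A$ is exact or, more generally, that every quasitrace on $A^{\af}$ is a trace. Then
\[
\rc(A^{\af}) = \rc(A).
\]
If $G$ is finite and $\af$ has the weak tracial Rokhlin property, then moreover
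\[
\rc \bigl( C^*(G, A, \af) \bigr) = \frac{1}{\card(G)} \cdot \rc(A).
\]
\end{thm}

\begin{proof}
If $A$ is exact then so is $A^{\af}$, and its quasitraces are traces by~\cite{Ha}. The first equality follows from Proposition~\ref{P_Upper} and Theorem~\ref{T_Main}. The second follows because $\rc(C^*(G, A, \af)) = \rc(A^{\af})/\card(G)$, by Theorem~4.5 of~\cite{AGP}.
\end{proof}

\section{Open problems}\label{S_Q}

Linearity of traces is used in Lemma~\ref{L_Test}, and our later arguments rest on the central states obtained from them.

\begin{qst}
Does Theorem~\ref{T_Main} hold for every compact group without the assumption that the quasitraces on $A^{\af}$ are traces?
\end{qst}

Simplicity of $A^{\af}$ supplies full elements of small rank, and it supplies the finite generation in Lemma~\ref{L_Frame}. Neither is available for a general fixed point algebra.

\begin{qst}
Does $\rc(A) \leq \rc(A^{\af})$ hold for every action of a compact group on an exact stably finite simple unital C*-algebra?
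\end{qst}

\end{document}
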